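\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\A}{{\cal A}}
\newcommand{\Ib}{\bar I}
\begin{document}

\title{Two-Loop Theory of Tethered Monolayers Pinned by Disordered Substrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A defect-free triangular lattice on a random substrate freezes at a temperature $T_g$ into a glass whose displacement correlations grow as $\A\ln^2r$. This phase has been known to one-loop order, which gives $\A\propto\tau^2$ with $\tau=1-T/T_g$. We carry the static renormalization group to two loops for every Poisson ratio. We obtain $\A$ and the amplitude of the transverse--longitudinal anisotropy through order $\tau^3$, and the correction-to-scaling exponent through order $\tau^2$. The corrections are large. The one-loop amplitude is multiplied by $1-\A_1\tau$, where $\A_1=2+80\ln2$ at Poisson ratio $-1$, $\A_1\approx100$ for central forces, and $\A_1\approx2150$ for an incompressible lattice; the scalar model has $\A_1=1$. The new term stabilizes the glass fixed point for all admissible elastic constants. In an incompressible lattice it takes over already at $\tau\approx2\times10^{-4}$, beyond which the two-loop amplitude crosses over to a law linear in $\tau$.
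\end{abstract}
\maketitle

\section{Introduction}

An elastic medium lying on a disordered substrate is distorted both by heat and by pinning, and in two dimensions the competition between them can be followed analytically. The best understood case has a single displacement component. It describes flux lines confined to a plane, or a crystal surface grown on a rough base. Cardy and Ostlund~\cite{CO} found that such a system is governed, below a temperature $T_g$, by a line of disordered fixed points. On this line the mean square relative displacement grows as $\A\ln^2r$~\cite{TD,HF}. Ristivojevic, Le Doussal and Wiese~\cite{RLW} computed the amplitude to two loops, $\A=2\tau^2-2\tau^3+O(\tau^4)$ with $\tau=1-T/T_g$, and their result describes numerical data down to about $T_g/2$~\cite{Perret}. In the scalar problem, then, the lowest order is a fair guide.

Polymerized monolayers, and vortex or electron lattices on scales free of dislocations, have two displacement components. Carraro and Nelson~\cite{CN} and Carpentier and Le Doussal~\cite{CLD} constructed the corresponding theory for the triangular lattice at one loop. They found a surface of fixed points labeled by temperature and Poisson ratio, with $\ln^2r$ correlations of amplitude proportional to $\tau^2$. Reference~\cite{CLD} also identified a second universal amplitude, which measures the difference between transverse and longitudinal correlations. To our knowledge the theory has not been taken beyond this order. Two features stand in the way. The three shortest reciprocal lattice vectors can fuse into one another, and the charges of the associated Coulomb gas interact through a potential that depends on direction, so conformal invariance is lost.

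There is a specific reason to go further. The one-loop coefficient that fixes the strength of the disorder is a difference of two terms, and these nearly cancel for an incompressible lattice. It vanishes just outside the physical range of elastic constants~\cite{CLD}. Near such a zero the next term decides whether the fixed point survives, and how it depends on temperature.

Here we compute that term, and the static amplitudes to the same order, for arbitrary elastic constants. Every integral needed involves three charges. After an expansion in angular harmonics it factorizes into one Gamma function ratio for each side of the triangle they form, and the results are rapidly convergent sums of Bessel functions. The two-loop term has the opposite sign to that of the scalar model and is much larger. It preserves the glass, but it confines the $\tau^2$ law to a very narrow interval below $T_g$.

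Section~II defines the model and gives the two-loop results. Section~III describes the crossover that they imply, and Sec.~IV contains concluding remarks. The recursion relation is derived in Appendix~A, its coefficient is evaluated and checked in Appendix~B, and the correlation functions are calculated in Appendix~C.

\section{Pinning of ideal crystals at two loops}

We use the Hamiltonian of Refs.~\cite{CN,CLD},
\begin{equation}
{\cal H}=\int d^2r\Big[\tfrac12\lambda u_{ii}^2+\mu u_{ij}^2-w_{ij}u_{ij}
+\sum_{l=0}^2\big(V_l\,e^{-i\vec G_l\cdot\vec u}+{\rm c.c.}\big)\Big].
\end{equation}
Here $u_{ij}$ is the strain of a single-valued displacement $\vec u$. The stress $w_{ij}(\vec r)$ and the complex amplitudes $V_l(\vec r)$ are Gaussian random fields with short-range correlations. The vectors $\vec G_l$ have length $G$ and directions $\theta_l=2\pi l/3$. The natural parameters are
\begin{equation}
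t=1-\tau=\frac{TG^2}{8\pi\mu}\,\frac{3\mu+\lambda}{2\mu+\lambda},\qquad
\kappa=\frac{\mu+\lambda}{3\mu+\lambda}=\frac{1+\sigma}{3-\sigma},\qquad k=t\kappa,
\end{equation}
where $\sigma$ is the Poisson ratio. Elastic stability requires $0\le\kappa\le1$. A lattice of central springs has $\kappa=\frac12$, and an incompressible lattice has $\kappa=1$. The parameter called $\psi$ in Ref.~\cite{CN} and $\alpha$ in Ref.~\cite{CLD} equals $2k$. Throughout we abbreviate modified Bessel functions as
\begin{equation}
I_m\equiv I_m(k),\qquad \Ib_m\equiv I_m(2k).
\end{equation}

Averaging $n$ replicas over the $V_l$ adds to the action the term
\begin{equation}
-\frac{y}{2\pi}\sum_\nu\int d^2r\,{\cal V}_\nu,\qquad
{\cal V}_\nu\propto e^{i\vec G_l\cdot(\vec u_\alpha-\vec u_\beta)},\qquad \nu=(l;\alpha\beta),
\end{equation}
where $\alpha\ne\beta$ is an ordered pair of replicas. These vertices have scaling dimension $2t$. All other harmonics have dimension at least $3t$ and are irrelevant near $T_g$. The vertices are insensitive to a common shift of all replicas. Consequently $\mu$ and $\lambda$ are not renormalized at $n=0$, and the random stress does not feed back on the flow of $y$~\cite{HF,CN,CLD}.

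The elastic Green's function $M_{ij}$ obeys, up to a constant,
\[
TG^2M_{ij}(\vec r)=-2t\,\delta_{ij}\ln r+k\,(2\hat r_i\hat r_j-\delta_{ij}).
\]
The Gaussian average of a neutral product of suitably normalized vertices is therefore a product over pairs. The pair $(l;\alpha\beta)$, $(l';\gamma\delta)$ at separation $(r,\theta)$ contributes
\begin{equation}
r^{2tp}\,e^{-kQ\cos2(\theta-\theta_j)},\qquad
Q=\delta_{\alpha\gamma}+\delta_{\beta\delta}-\delta_{\alpha\delta}-\delta_{\beta\gamma}.
\label{pair}
\end{equation}
If $l=l'$, then $p=Q$ and $j=l$. Otherwise $p=-Q/2$ and $j$ is the third index.

Let $g$ be the dimensionless coupling at the scale $e^\ell$, defined precisely in Appendix~A. At $n=0$ it obeys
\begin{equation}
\frac{dg}{d\ell}=2\tau g-b(k)\,g^2+c(k)\,g^3+O(g^4,\tau g^3),\qquad b=2I_0-\Ib_0 .
\label{flow}
\end{equation}
The coefficient $b$ is that of Refs.~\cite{CN,CLD}. The new coefficient is a sum over six kinds of triangle,
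\begin{equation}
c=\tfrac12F_1-4F_2+2F_3-8F_4-4F_5-4F_6 ,
\label{c}
\end{equation}
and Appendix~B gives each $F_i(k)$ as an explicit Bessel series. The Taylor expansion begins
\begin{equation}
c(k)=-20\ln2-\Big(28\ln2-\frac92\Big)k^2-\Big(\frac{61}{4}\ln2-\frac{385}{96}\Big)k^4+O(k^6).
\label{cseries}
\end{equation}
We also show there that $c<0$ on the whole interval $0\le k\le1$. The ratio $c/b^2$ is independent of the definition of $g$.

For $\tau>0$ the stable fixed point and its correction-to-scaling exponent are
\begin{equation}
g^*=\frac{2\tau}{b}+\frac{4c}{b^3}\tau^2+O(\tau^3),\qquad
\omega=2\tau-\frac{4c}{b^2}\tau^2+O(\tau^3).
\label{fp}
\end{equation}

We turn to the correlations. Let $C_L(q)$ and $C_T(q)$ be the longitudinal and transverse parts of $\overline{\langle u_i(\vec q)\rangle\langle u_j(-\vec q)\rangle}$. Appendix~C shows that at small $q$
\begin{equation}
C_{L,T}(q)\simeq\frac{6\pi}{G^2}\,(t\mp k)^2\Big(X_0\pm\frac{X_1}{2}\Big)\frac{\ln(1/q)}{q^2},
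\label{Cq}
\end{equation}
where the upper signs refer to $L$ and
\begin{equation}
X_s=\Ib_s\,g^{*2}+\Phi_s(k)\,g^{*3}+O(g^{*4}),\qquad s=0,1.
\label{X}
\end{equation}
The functions $\Phi_s$ are given in Eq.~(\ref{Phi}). They begin as
\begin{equation}
\Phi_0=2k^2+\tfrac{147}{32}k^4+\dots,\qquad \Phi_1=2k+\tfrac{15}{2}k^3+\dots .
\end{equation}

Let $B_L(r)$ and $B_T(r)$ be the mean squares of the components of $\vec u(\vec r)-\vec u(0)$ parallel and perpendicular to $\vec r$. Fourier transformation of Eq.~(\ref{Cq}) gives
\begin{equation}
G^2B_L\simeq G^2B_T\simeq\A\ln^2r,\qquad G^2(B_T-B_L)\simeq\tilde\A\ln r,
\end{equation}
with
\begin{equation}
\A=3t^2\big[(1+\kappa^2)X_0-\kappa X_1\big],\qquad
\tilde\A=3t^2\big[4\kappa X_0-(1+\kappa^2)X_1\big].
\label{amps}
\end{equation}

To expand these at fixed elastic constants, write
\begin{equation}
W(k)=(1+\kappa^2)\Ib_0-\kappa\Ib_1,\qquad \Phi(k)=(1+\kappa^2)\Phi_0-\kappa\Phi_1 .
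\end{equation}
Inserting Eq.~(\ref{fp}) and $k=\kappa(1-\tau)$, we arrive at our main result,
\begin{equation}
\A=\A_0\tau^2\big[1-\A_1\tau+O(\tau^2)\big],\qquad \A_0=\frac{12W}{b^2},
\label{main}
\end{equation}
\begin{equation}
\A_1=2-\frac{4c}{b^2}-\frac{2\Phi}{bW}+\kappa\frac{W'}{W}-2\kappa\frac{b'}{b}.
\label{main1}
\end{equation}
Primes denote $k$ derivatives at fixed $\kappa$, and all functions are evaluated at $k=\kappa$. The same formulas give $\tilde\A_0$ and $\tilde\A_1$ if the weights $(1+\kappa^2,-\kappa)$ in $W$ and $\Phi$ are replaced by $(4\kappa,-1-\kappa^2)$. At $\kappa=0$ the results are elementary:
\begin{equation}
\A=12\tau^2-(24+960\ln2)\tau^3+O(\tau^4),\qquad \omega=2\tau+80\ln2\;\tau^2+O(\tau^3).
\end{equation}
Table~\ref{tab:results} lists further values, obtained by summing the first terms of the series.

\begin{table}[ht]
\caption{Two-loop coefficients. Entries that vanish or are undefined at $\kappa=0$ are given as limits.}
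\label{tab:results}
\begin{tabular}{lccc}
\hline\hline
 & \quad$\kappa=0$ ($\sigma=-1$)\quad & \quad$\kappa=\frac12$ ($\sigma=\frac13$)\quad & \quad$\kappa=1$ ($\sigma=1$)\quad\\
\hline
$b$ & 1 & 0.8609 & 0.2525\\
$c$ & $-13.86$ & $-18.00$ & $-34.03$\\
$\Phi_0$ & 0 & 0.866 & 14.08\\
$\Phi_1$ & 0 & 2.292 & 28.25\\
$\A_0$ & 12 & 21.05 & 558.5\\
$\A_1$ & 57.45 & 100.2 & 2154\\
$\tilde\A_0$ & $36\kappa$ & 29.56 & 1117\\
$\tilde\A_1$ & 58.45 & 101.4 & 2154\\
$-4c/b^2$ & 55.45 & 97.1 & 2134\\
$\tau_\times$ [Eq.~(\ref{cross})] & $9.0\times10^{-3}$ & $5.1\times10^{-3}$ & $2.3\times10^{-4}$\\
\hline\hline
\end{tabular}
\end{table}

The scalar model provides a test. Keeping a single $\vec G_l$ and setting $k=0$ leaves $b=2$ and $c=\frac12F_1-4F_2=1$. The amplitude is then $2t^2g^{*2}$, so that $\A=2\tau^2-2\tau^3$ and $\omega=2\tau-\tau^2$. These are the results that Ref.~\cite{RLW} obtained by different methods.

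\section{Crossover in the glass phase}

Table~\ref{tab:results} shows that almost all of $\A_1$ comes from the term $-4c/b^2$. The expansion in $\tau$ fails early because the cubic term of Eq.~(\ref{flow}) overtakes the quadratic one at a small coupling, $g_\times=b/|c|$. For $\kappa=1$ this is $g_\times=0.0074$. It is therefore better to solve Eq.~(\ref{flow}) without expanding. Since $c<0$, there is exactly one positive root, and it is stable:
\begin{equation}
g^*=\frac{2\tau}{b}\,\frac{2}{1+\sqrt{1+\tau/\tau_\times}},\qquad \tau_\times=\frac{b^2}{8|c|}.
\label{cross}
\end{equation}
Had $c$ been positive, the stable root would instead have merged with an unstable one at $\tau=\tau_\times$. The amplitude becomes
\begin{equation}
\A=\frac{12t^2W}{b^2}\,\tau^2\bigg[\frac{2}{1+\sqrt{1+\tau/\tau_\times}}\bigg]^2\big[1+O(g^*)\big],
\label{Across}
\end{equation}
with $b$, $c$ and $W$ evaluated at $k=t\kappa$.

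The error in Eq.~(\ref{Across}) stays of order $g^*$ however small $b$ is. The coefficients of the recursion relation are integrals of products of the factors (\ref{pair}), and contain no inverse powers of $b$. A three-loop term $d\,g^4$ changes $g^*$ by the relative amount
\begin{equation}
\frac{|d|\,g^{*2}}{b+2|c|g^*}\le\frac{|d|}{2|c|}\,g^* ,
\label{error}
\end{equation}
and $g^*\le\sqrt{2\tau/|c|}$. By contrast, the relative error of the one-loop formula is of order $|c|g^*/b$.

For $\tau_\times\ll\tau\ll1$ the coefficient $b$ drops out, and
\begin{equation}
g^*\simeq\sqrt{2\tau/|c|},\qquad \A\simeq\frac{6W}{|c|}\,\tau,\qquad \omega\simeq4\tau .
\label{linear}
\end{equation}
For an incompressible lattice $6W/|c|=0.52$. The approach to this law is slow, with relative corrections of order $\sqrt{\tau_\times/\tau}$, so Eq.~(\ref{Across}) should be used for numerical estimates. At $\tau=0.01$ it gives $\A\approx0.0037$ for $\kappa=1$, about fifteen times less than the one-loop value $0.056$. For central springs the reduction at the same $\tau$ is about a factor of two.

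The dynamics inherits this crossover. The one-loop calculations of Refs.~\cite{CN,CLD} give $z-2=\zeta(\kappa)g^*+O(g^{*2})$, where the coefficient $\zeta$ is positive and does not involve $b$. With Eq.~(\ref{cross}), $z-2$ grows as $\tau$ only for $\tau\ll\tau_\times$, and as $\sqrt\tau$ in the regime (\ref{linear}).

Equations (\ref{main}) and (\ref{linear}) differ in status. The first is an asymptotic expansion at any fixed Poisson ratio. The window for the second becomes arbitrarily wide only as $k$ approaches the zero of $b$ at $k\approx1.109$, which is outside the physical range. For $\kappa=1$ it rests on the numerical smallness of $g_\times$. We have not calculated $d$. By Eq.~(\ref{error}), it would have to be of order $10^4$ to change $g^*$ by a factor of order one at $g^*=g_\times$.

\section{Discussion and conclusions}

We have extended the static theory of the pinned triangular lattice to two loops for all elastic constants. The glass phase of Refs.~\cite{CN,CLD} survives, but its amplitudes behave quite differently from those of the scalar model. The first correction reaches ten percent at $\tau\approx10^{-3}$ for central springs, and at $\tau\approx5\times10^{-5}$ for an incompressible lattice. In the scalar model it does so at $\tau\approx0.1$.

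The difference has a simple origin. Two vertices with different $\vec G_l$ that share one replica can combine into a harmonic such as $\exp i(\vec G_0\cdot\vec u_\alpha+\vec G_1\cdot\vec u_\beta+\vec G_2\cdot\vec u_\gamma)$, of dimension $3t$. This harmonic has no scalar counterpart. Although irrelevant, it feeds back on $g$ at third order. The triangles in which it appears, numbered 4, 5 and 6 below, supply the whole of $c(0)=-20\ln2$.

A simulation of a tethered network should therefore be compared with Eq.~(\ref{Across}) rather than with the $\tau^2$ law. The ratio $\tilde\A/\A$ offers a separate test, because $c$ cancels from it at this order. Its relative correction is only $(\A_1-\tilde\A_1)\tau\approx-1.2\,\tau$ for central springs.

Our calculation shares the framework of the earlier work. It is a replica symmetric perturbative expansion for identical particles, with dislocations excluded. The two-loop term in the dynamical equation for $z$ and the three-loop static coefficient remain to be computed.

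\appendix

\section{}

This Appendix derives Eq.~(\ref{flow}). As in Ref.~\cite{RLW}, we work at small $\tau>0$ without a short-distance cutoff, so that ultraviolet divergences appear as poles in $\tau$. We treat $k$ as an independent parameter. The idea of expressing a two-loop coefficient as the finite part of an integral over three insertions comes from conformal perturbation theory~\cite{GKS,BRRZ}. Here only scale invariance is available.

Poles arise when a cluster of vertices coalesces. A neutral cluster produces a constant and a term quadratic in $\nabla\vec u$, which at $n=0$ is a random stress. The remaining poles come from clusters with the charge of a single vertex, say $\nu_0=(0;\alpha\beta)$. We define $g(R)$ as $R^{2\tau}$ times the coefficient of ${\cal V}_{\nu_0}/2\pi$ generated by all connected clusters of diameter less than $R=e^\ell$.

Two vertices produce $\nu_0$ in $n-2$ ways as $(0;\alpha\gamma)+(0;\gamma\beta)$, and in one way as $(1;\beta\alpha)+(2;\beta\alpha)$. Each has $p=-1$. Their angular averages add up to $(n-2)I_0+\Ib_0$, which equals $-b$ at $n=0$. With $u=yR^{2\tau}$ we therefore have
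\begin{equation}
g=u-\frac{b}{2\tau}u^2+\frac{J}{4\tau}u^3+\dots,\qquad
J=\int d\Omega\;S^{-4\tau}{\cal F}.
\label{gu}
\end{equation}
Here ${\cal F}$ is the connected weight of three vertices, summed over ordered triples of total charge $\nu_0$ and divided by $3!$. It is homogeneous of degree $-4t$. The measure $d\Omega$ runs over triangles up to scale: one side has unit length and is averaged over direction, and the opposite corner is integrated with $d^2z/2\pi$. The length of the longest side is $S$.

To list the triples, add $-\nu_0$ to make a neutral quadruple, and draw $(l;\alpha\beta)$ as an arrow of color $l$ from $\alpha$ to $\beta$. The only linear relation among the $\vec G_l$ is that their sum vanishes. Neutrality thus means that the net outflow from each replica is the same for all three colors. There are two cases.

If the outflow vanishes everywhere, the arrows of each color form closed cycles, either two of length two or one of length four. Otherwise all three colors occur. Two of them then consist of a single arrow with the same endpoints, and the third is a path of two arrows joining those endpoints.

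The result is Table~\ref{tab:triangles}. A dipole $(\nu,-\nu)$ that shares no replica with $\nu_0$ is disconnected and does not appear. In rows 1--4 the weight of the isolated dipole is subtracted, once for each of the two dipoles in row 1.

\begin{table}[ht]
\caption{Connected triples of total charge $\nu_0=(0;\alpha\beta)$. One representative of each class is shown. The multiplicity includes the factor $\frac12$ for identical vertices. Each side is labeled by $(p,Q,j)$ of Eq.~(\ref{pair}).}
\label{tab:triangles}
\begin{tabular}{clcccc}
\hline\hline
 & vertices & multiplicity & side 1 & side 2 & side 3\\
\hline
1 & $\nu_0,\ \nu_0,\ -\nu_0$ & $\frac12$ & $(-2,-2,0)$ & $(-2,-2,0)$ & $(2,2,0)$\\
2 & $\nu_0,\ \pm(0;\alpha\gamma)$ & $2(n-2)$ & $(-2,-2,0)$ & $(-1,-1,0)$ & $(1,1,0)$\\
3 & $\nu_0,\ \pm(1;\alpha\beta)$ & $2$ & $(-2,-2,1)$ & $(-1,2,2)$ & $(1,-2,2)$\\
4 & $\nu_0,\ \pm(1;\alpha\gamma)$ & $4(n-2)$ & $(-2,-2,1)$ & $(-\frac12,1,2)$ & $(\frac12,-1,2)$\\
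5 & $(0;\alpha\gamma),(1;\beta\gamma),(2;\beta\gamma)$ & $2(n-2)$ & $(-1,2,0)$ & $(-\frac12,1,1)$ & $(-\frac12,1,2)$\\
6 & $(1;\beta\alpha),(2;\beta\gamma),(2;\gamma\alpha)$ & $2(n-2)$ & $(-1,-1,2)$ & $(-\frac12,1,0)$ & $(-\frac12,1,0)$\\
7 & $(0;\alpha\gamma),(0;\gamma\delta),(0;\delta\beta)$ & $(n-2)(n-3)$ & $(-1,-1,0)$ & $(-1,-1,0)$ & $(0,0,\cdot)$\\
\hline\hline
\end{tabular}
\end{table}

The integral $J$ can diverge only when a side with $p=-2$ or $p=-1$ shrinks. Consider first a dipole of color $l$, which has $p=-2$. Its interaction with $\nu_0$ is $e^{Q\Delta}$, where $\Delta$ is proportional to the size of the dipole when that size is small. Summing over the replica labels of the dipole gives
\begin{equation}
2(\cosh2\Delta-1)+4(n-2)(\cosh\Delta-1)\ \longrightarrow\ 16\sinh^4(\Delta/2)\qquad(n\to0).
\end{equation}
This factor cancels the singularity $r^{-4t}$, so dipoles produce no pole in $J$.

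Next consider a side with $p=-1$, and let $\eta$ be its length relative to the other two. The singular part is $\int d\eta\,\eta^{2\tau-1}$ multiplied by two angular averages, that of the short side and that of the product of the long sides. Rows 2, 3, 5, 6 and 7 give in total
\begin{equation}
2(n-2)I_0^2+2\Ib_0^2+4(n-2)I_0\Ib_0+2(n-2)(n-3)I_0^2=2\big[(n-2)I_0+\Ib_0\big]^2 .
\label{residue}
\end{equation}
At $n=0$ this is $2b^2$, with no dependence on $\tau$ at fixed $k$.

For sides of lengths $r_1,r_2,r_3$, define $\eta_1=r_1/\sqrt{r_2r_3}$ and cyclically. We split $J$ at $\eta_i=\eta_0\ll1$ and use $\int_0^{\eta_0}d\eta\,\eta^{2\tau-1}=1/2\tau+\ln\eta_0+O(\tau)$. This yields
\begin{equation}
J=\frac{b^2}{\tau}+c+O(\tau),\qquad
c=\lim_{\eta_0\to0}\Big[\int_{\eta_i>\eta_0}d\Omega\;{\cal F}\big|_{\tau=0}+2b^2\ln\eta_0\Big].
\label{J}
\end{equation}
Finally, we differentiate Eq.~(\ref{gu}) at fixed $y$ and eliminate $u$:
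\begin{equation}
\frac{dg}{d\ell}=2\tau u-2bu^2+\tfrac32Ju^3=2\tau g-bg^2+\Big(J-\frac{b^2}{\tau}\Big)g^3+\dots .
\end{equation}
The pole cancels, as renormalizability requires, and Eq.~(\ref{flow}) follows.

The domain in Eq.~(\ref{J}) is symmetric in the three corners, so each row of Table~\ref{tab:triangles} may be integrated separately. The term of a dipole that is linear in $\Delta$ is odd under exchange of its ends and integrates to zero. Each row thus gives a multiple of $\ln\eta_0$ plus a constant, which we call $F_i$. We find below that $F_7=0$. The multiplicities at $n=0$ then give Eq.~(\ref{c}).

\section{}

This Appendix evaluates the constants $F_i$. We expand the angular factor of side $i$ as $\sum_mf^{(i)}_me^{2im\theta}$, where
\[
f^{(i)}_m=I_m(-kQ)\,e^{-2im\theta_j}.
\]
The Fourier transform of $r^{2a-2}e^{2im\theta}$ is $\pi(-1)^m\Lambda_m(a)(2/q)^{2a}e^{2im\theta_q}$, with
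\begin{equation}
\Lambda_m(a)=\frac{\Gamma(|m|+a)}{\Gamma(|m|+1-a)} .
\end{equation}
The integral over the third corner is a convolution. Let $\vartheta_i$ be the direction of side $i$. Using $1/\Lambda_m(a)=\Lambda_m(1-a)$, we obtain for $a_1+a_2+a_3=1$
\begin{equation}
\int d\Omega\prod_{i=1}^3r_i^{2a_i-2}e^{2im_i\vartheta_i}
=\tfrac12\,\delta_{m_1+m_2+m_3,0}\prod_{i=1}^3\Lambda_{m_i}(a_i).
\label{beta}
\end{equation}
This is the complex Beta integral, familiar from Coulomb gas representations of conformal field theory~\cite{DF}. The sums over $m_i$ below converge for all $k$, since $\Lambda_m$ grows at most as a power of $m$.

We need Eq.~(\ref{beta}) at $a_i=1+p_i$, where it is singular. We therefore set $a_i=1+p_i+\epsilon_i$ with $\sum_i\epsilon_i=0$ and continue analytically. Near the collapse of side 1 the regulator equals $\eta_1^{2\epsilon_1}(r_2/r_3)^{\epsilon_2-\epsilon_3}$. The region $\eta_1<\eta_0$ then contributes
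\[
\big[\rho+\rho'(\epsilon_2-\epsilon_3)\big]\,\frac{\eta_0^{2\epsilon_1}}{2\epsilon_1},
\]
up to terms that vanish with $\epsilon$ or $\eta_0$. Here $\rho$ is the coefficient of the logarithm, and $\rho'$ comes from the odd term of a dipole.

The constant $F$ is consequently obtained by the following rule. Write the result as a sum of simple poles. In the term with the pole $1/\epsilon_1$, set $\epsilon_2=\epsilon_3=-\epsilon_1/2$, and similarly for the other poles. Then keep the constant term.

Each factor may be multiplied by $e^{2\gamma_E\epsilon_i}$, since the product of these is one. Its expansion then has the form
\[
N\epsilon^{-1}(1+L\epsilon),\qquad N(1+L\epsilon),\qquad\text{or}\qquad N\epsilon\,(1+L\epsilon),
\]
which we call a pole, a regular factor and a zero. Table~\ref{tab:gamma} lists $N$ and $L$.

\begin{table}[ht]
\caption{Expansion of $e^{2\gamma_E\epsilon}\Lambda_m(a+\epsilon)$ for $m\ge0$. Poles and zeros are listed as $(N,L)$ for $m=0,1,\dots$ in turn. Here $H_m=\sum_{i=1}^m1/i$, $h_m=H_{m-1}+H_m$ and $O_m=\sum_{i=1}^m1/(2i-1)$.}
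\label{tab:gamma}
\begin{tabular}{clcc}
\hline\hline
$a$ & poles or zeros & $N$ (regular) & $L$ (regular)\\
\hline
$-1$ & poles $(-1,2)$, $(\frac12,\frac32)$ & $1/[m(m^2-1)]$ & $H_{m-2}+H_{m+1}$\\
$0$ & pole $(1,0)$ & $1/m$ & $h_m$\\
$\frac12$ & none & $1$ & $4O_m-4\ln2$\\
$1$ & zero $(-1,0)$ & $m$ & $h_m$\\
$\frac32$ & none & $m^2-\frac14$ & $4O_m-4\ln2-(m^2-\frac14)^{-1}$\\
$2$ & zeros $(1,2)$, $(-2,\frac32)$ & $m(m^2-1)$ & $H_{m-2}+H_{m+1}$\\
$3$ & zeros $(-4,3)$, $(6,\frac{17}6)$, $(-24,\frac{25}{12})$ & $m(m^2-1)(m^2-4)$ & $H_{m-3}+H_{m+2}$\\
\hline\hline
\end{tabular}
\end{table}

Applying the rule gives, for every row of Table~\ref{tab:triangles},
\begin{equation}
F=\frac12\sum_{m_1+m_2+m_3=0}\varphi\;\prod_{i=1}^3N_i\,f^{(i)}_{m_i},
\label{master}
\end{equation}
where, up to a relabeling of the sides,
\begin{equation}
\varphi=\begin{cases}
1&\text{all factors regular},\\
0&\text{a zero and no pole},\\
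L_1-\frac12(L_2+L_3)&\text{a pole on side 1 and no zero},\\
-\frac12&\text{one pole and one zero},\\
L_3-\frac12(L_1+L_2)&\text{poles on sides 1, 2 and a zero on side 3}.
\end{cases}
\label{phi}
\end{equation}
The constraint on the $m_i$ ensures that two poles are always accompanied by a zero. The subtracted isolated dipoles contain two zeros and contribute nothing. In row 7 only $m_3=0$ occurs, and every term has $\varphi=0$, so $F_7=0$.

Equations (\ref{master}) and (\ref{phi}) determine $c(k)$ completely. For the first three rows they read
\begin{align}
F_1={}&-2\Ib_0^3+5\Ib_0\Ib_1^2-3\Ib_1^2\Ib_2-4\Ib_0\Ib_2^2+\tfrac{35}3\Ib_1\Ib_2\Ib_3-\tfrac{41}6\Ib_0\Ib_3^2\nonumber\\
&+\tfrac{194}5\Ib_0\Ib_4^2-\tfrac{749}{15}\Ib_1\Ib_3\Ib_4+20\Ib_2^2\Ib_4\nonumber\\
&-\tfrac{919}{10}\Ib_0\Ib_5^2+\tfrac{441}5\Ib_1\Ib_4\Ib_5-\tfrac{106}3\Ib_2\Ib_3\Ib_5+O(k^{12}),\\
F_2={}&-\tfrac12\Ib_0I_0^2+\tfrac12\Ib_1I_0I_1+\Ib_0I_1^2+\tfrac12\Ib_0I_2^2-\tfrac{11}6\Ib_2I_0I_2-\tfrac{29}3\Ib_0I_3^2\nonumber\\
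&+\tfrac{20}3\Ib_1I_2I_3+\tfrac{37}{12}\Ib_3I_0I_3+\tfrac14\Ib_3I_1I_2-4\Ib_2I_1I_3+O(k^8),\\
F_3={}&-\tfrac12\Ib_0^3+\tfrac54\Ib_0\Ib_1^2+\tfrac{17}{12}\Ib_0\Ib_2^2+\tfrac{61}{12}\Ib_1\Ib_2\Ib_3-\tfrac{51}4\Ib_0\Ib_3^2\nonumber\\
&+\tfrac{3557}{120}\Ib_0\Ib_4^2-\tfrac{1151}{120}\Ib_1\Ib_3\Ib_4-\tfrac{53}{20}\Ib_2^2\Ib_4\nonumber\\
&-\tfrac{6439}{120}\Ib_0\Ib_5^2+\tfrac{521}{40}\Ib_1\Ib_4\Ib_5+\tfrac{737}{120}\Ib_2\Ib_3\Ib_5+O(k^{12}).
\end{align}
The omitted terms are below $10^{-3}$ at $k=1$.

In the other rows one summation can be done, because $\Lambda_m(\frac12)=1$ and $\Lambda_m(\frac32)=m^2-\frac14$ act locally on functions of the angle. In row 4, sides 2 and 3 combine into
\[
e^{-k\cos\xi}\big(-\partial_\xi^2-\tfrac14\big)e^{k\cos\xi}=k\cos\xi-k^2\sin^2\xi-\tfrac14,
\qquad \xi=2(\theta-\theta_2),
\]
so only $|m_1|\le2$ contributes. In rows 5 and 6 they combine into a single exponential. With $\chi_m=\cos(2\pi m/3)$ and all sums over $m\ge1$, we find
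\begin{align}
F_4&=\tfrac12\ln2\,\big[(1+2k^2)\Ib_0-k\Ib_1\big]+\big(\tfrac12k^2+4S_0\big)\Ib_0
+\big(\tfrac12S_1-\tfrac3{16}k\big)\Ib_1-\tfrac1{48}k^2\Ib_2,\\
F_5&=2\ln2\,I_0\Ib_0+\sum(-1)^m\frac{I_m\Ib_m}{m}-4\Ib_0\sum\chi_mO_mI_m^2,\\
F_6&=2\ln2\,I_0\Ib_0+\sum(-1)^m\chi_m\frac{I_m\Ib_m}{m}-4I_0\sum O_mI_m^2,
\end{align}
where
\begin{align}
S_0&=\sum(-1)^m\big(m^2-\tfrac14\big)O_mI_m^2,\nonumber\\
S_1&=\sum(-1)^{m-1}(2m-1)(O_m+O_{m-1})I_{m-1}I_m .
\end{align}
Table~\ref{tab:F} collects the expansions that lead to Eq.~(\ref{cseries}), and the values used in Table~\ref{tab:results}.

\begin{table}[ht]
\caption{The finite parts of the triangle integrals.}
\label{tab:F}
\begin{tabular}{clrr}
\hline\hline
 & expansion through $k^4$ & \quad$k=\frac12$ & \quad$k=1$\\
\hline
$F_1$ & $-2-k^2$ & $-2.2450$ & $-2.5445$\\
$F_2$ & $-\frac12-\frac14k^2+\frac1{384}k^4$ & $-0.5620$ & $-0.7165$\\
$F_3$ & $-\frac12-\frac14k^2+\frac{47}{48}k^4$ & $-0.4756$ & $2.6415$\\
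$F_4$ & $\ln2\,(\frac12+k^2+\frac78k^4)-\frac3{16}k^2-\frac{11}{48}k^4$ & $0.4991$ & $1.4187$\\
$F_5$ & $\ln2\,(2+\frac52k^2+\frac{33}{32}k^4)+\frac{37}{96}k^4$ & $1.8948$ & $4.7087$\\
$F_6$ & $\ln2\,(2+\frac52k^2+\frac{33}{32}k^4)-\frac34k^2-\frac{85}{192}k^4$ & $1.6496$ & $2.6796$\\
\hline\hline
\end{tabular}
\end{table}

The sign of $c$ follows from a simple bound. Every product of Bessel functions above has nonnegative Taylor coefficients. For $k\le1$, its remainder after order $k^4$ is therefore at most $k^6$ times the remainder at $k=1$. Keep only the products that enter $c$ with a positive sign, after collecting like terms in $\frac12F_1+2F_3$. At $k=1$ their remainders sum to $18.9$ for rows 1 and 3 together, and to $1.2$, $6.6$, $0.4$ and $0.7$ for rows 2, 4, 5 and 6. Hence
\begin{equation}
c(k)\le-13.86-14.90k^2-6.56k^4+28k^6<-7\qquad(0\le k\le1).
\end{equation}

The angular terms admit an independent check. Replace every factor $r^{2p}$ of an isotropic triangle by $[r^2E(\theta)]^p$, where
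\[
E=\frac{1-2v\cos2\theta+v^2}{1-v^2}.
\]
This is an area-preserving change of coordinates. It shifts the cutoff on $\ln\eta$ by a function of zero average, so $F$ cannot depend on $v$. For row 2, Eq.~(\ref{master}) with the harmonics of $E^{-2}$, $E^{-1}$ and $E$ gives
\begin{equation}
F=\frac{-(1+v^2)^2+3v^2+2v^2(1+v^2)-v^2(1+v^2)-v^4}{2(1-v^2)^2}=-\frac12,
\end{equation}
as it must. Row 1 likewise gives $-2$ for every $v$, and in rows 4--6 the terms of order $v^2$ cancel. The same invariance requires $c/b^2$ of a scalar model with anisotropic stiffness to remain $\frac14$. Table~\ref{tab:F} indeed gives $\frac12F_1-4F_2=I_0^2+O(k^4)$.

\section{}

This Appendix derives Eqs.~(\ref{Cq}) and (\ref{X}). In the Coulomb gas, a vertex $(l;\alpha\beta)$ carries the charge $\vec G_l$ in replica $\alpha$ and $-\vec G_l$ in replica $\beta$. Let $\vec\rho_\alpha$ be the resulting charge density, and let
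\[
D_{ij}(\vec r)=\langle\rho_{\alpha i}(\vec r)\rho_{\beta j}(0)\rangle,\qquad \alpha\ne\beta,\quad \vec r\ne0 .
\]
Gaussian integration and charge neutrality give the exact relation (compare Ref.~\cite{CLD})
\begin{equation}
\overline{\langle u_i(\vec q)\rangle\langle u_j(-\vec q)\rangle}
=T^2M_{ii'}(\vec q)M_{jj'}(\vec q)\int d^2r\,(1-\cos\vec q\cdot\vec r)\,D_{i'j'}(\vec r)+O(q^{-2}),
\label{exact}
\end{equation}
where the last term is due to the bare random stress. We define two moments by angular averages,
\begin{equation}
r^4\langle D_{ii}\rangle_\theta=\frac{3G^2}{2\pi^2}X_0,\qquad
r^4\big\langle(2\hat r_i\hat r_j-\delta_{ij})D_{ij}\big\rangle_\theta=\frac{3G^2}{2\pi^2}X_1 .
\end{equation}
Hexagonal symmetry makes tensors of rank four isotropic. Therefore
\begin{equation}
r^4\int d\theta\,(\hat q\cdot\hat r)^2D_{ij}
=\frac{3G^2}{4\pi}\Big[\Big(X_0+\frac{X_1}2\Big)P^L_{ij}+\Big(X_0-\frac{X_1}2\Big)P^T_{ij}\Big].
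\label{moment}
\end{equation}
At the fixed point the $X_s$ are independent of $r$. The integral in Eq.~(\ref{exact}) is then $\frac12q^2\ln(1/q)$ times Eq.~(\ref{moment}). Since $TG^2/4\pi\mu=t+k$ and $TG^2/4\pi(2\mu+\lambda)=t-k$, Eq.~(\ref{Cq}) follows.

To pass to real space, let $C_{L,T}=c_{L,T}\ln(1/q)/q^2$. Then
\begin{equation}
B_{L,T}=\frac1{2\pi}\int\frac{dq}q\ln\frac1q\,\big[(c_L+c_T)(1-J_0(qr))\pm(c_L-c_T)J_2(qr)\big]+\dots,
\end{equation}
where the omitted terms are an isotropic multiple of $\ln r$ and a bounded function. Using $\int_0^\infty J_2(x)\,dx/x=\frac12$, we obtain Eq.~(\ref{amps}).

It remains to compute $X_s$. Because $\sum_\alpha\vec\rho_\alpha=0$,
\[
D_{ij}=-\frac{1}{n(n-1)}\sum_\alpha\langle\rho_{\alpha i}(\vec r)\rho_{\alpha j}(0)\rangle .
\]
At order $y^2$ only dipoles contribute, and $X_s=\Ib_su^2$ with $u=yr^{2\tau}$.\footnote{The longitudinal combination at this order is $\Ib_0+\frac12\Ib_1$, in agreement with Ref.~\cite{CLD}. In the preprint version of Ref.~\cite{CN} the longitudinal and transverse signs are interchanged.}

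At order $y^3$ there are two kinds of neutral triple. Given the vertex at $\vec r$, there are $2(n-2)$ triples of the kind $(l;\alpha\beta),(l;\beta\gamma),(l;\gamma\alpha)$, whose sides all have $Q=-1$ and $j=l$. There are two of the kind $(0;\alpha\beta),(1;\alpha\beta),(2;\alpha\beta)$, whose sides have $Q=2$ and $j=0,1,2$. We call these kinds $A$ and $B$. All their sides have $p=-1$.

In the trace $D_{ii}$ each triple counts half as much as a dipole. The traceless part carries the factor $-Q\cos2(\theta-\theta_j)$ of the observed side, which is produced by differentiating that side with respect to $k$. Thus
\begin{equation}
X_s=\Ib_su^2+\big[(n-2){\cal T}^A_s+{\cal T}^B_s\big]u^3+\dots .
\end{equation}
The third vertex is integrated over the whole plane, and the integral converges for small $\tau>0$. With side 3 as the observed side, Eq.~(\ref{beta}) gives
\begin{equation}
{\cal T}_s=\frac12\sum_{m_1+m_2+m_3=0}f^{(1)}_{m_1}f^{(2)}_{m_2}\,\partial_k^sf^{(3)}_{m_3}\;
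\Lambda_{m_1}(\tau)\Lambda_{m_2}(\tau)\Lambda_{m_3}(1-2\tau).
\end{equation}
Up to $O(\tau)$, the product of the three $\Lambda$'s is
\begin{equation}
\begin{cases}
2/\tau&\text{if all $m_i$ vanish},\\
1/\tau-h_{|m_3|}&\text{if only $m_1$ or only $m_2$ vanishes},\\
0&\text{if only $m_3$ vanishes},\\
|m_3|/|m_1m_2|&\text{if none vanishes}.
\end{cases}
\end{equation}
The poles sum to $I_0\Ib_s/\tau$ for kind $A$ and to $\Ib_0\Ib_s/\tau$ for kind $B$. At $n=0$ they combine with the leading term into $\Ib_s(u^2-bu^3/\tau)$. By Eq.~(\ref{gu}) this equals $\Ib_s\,g(r)^2$ to the present order. Both moments are therefore finite in terms of the single coupling $g$, which is a further check of renormalizability.

The finite parts give Eq.~(\ref{X}), with
\begin{align}
\Phi_s={}&-2\sum_{m\ge1}\partial_k^sI_m\bigg[m\sum_{m_1+m_2=m}\frac{I_{m_1}I_{m_2}}{|m_1m_2|}-2h_mI_0I_m\bigg]\nonumber\\
&+\sum_{m\ge1}\partial_k^s\Ib_m\bigg[m\sum_{m_1+m_2=m}\chi_{m_1-m_2}\frac{\Ib_{m_1}\Ib_{m_2}}{|m_1m_2|}-2\chi_mh_m\Ib_0\Ib_m\bigg].
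\label{Phi}
\end{align}
The inner sums run over nonzero integers of either sign. For $s=0$, the two lines equal $0.281$ and $0.585$ at $k=\frac12$, and $1.583$ and $12.495$ at $k=1$. For $s=1$ they equal $0.601$ and $1.691$ at $k=\frac12$, and $2.010$ and $26.239$ at $k=1$.

In the scalar model with $G=1$ and $k=0$, only one color and triples of kind $A$ are present, and the finite part vanishes. The same steps give $C(q)=4\pi t^2g^{*2}\ln(1/q)/q^2$. Hence $\A=2t^2g^{*2}$, as used at the end of Sec.~II.

\end{document}
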